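\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dev}{dev}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\qin}{q^{\mathrm{in}}}

\begin{document}
\title{The nonlinear subcritical shallow water and Euler equations in a domain with corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove local well-posedness of the nonlinear two-dimensional barotropic Euler equations, including the rotating shallow water equations, for subcritical flow in a rectangle or in a curvilinear polygon with arbitrary angles less than $\pi$. Each side is a wall, an inflow side or an outflow side. We impose a condition on the normal mass flux, which may be absorbing, and we prescribe the potential vorticity at inflow. The potential vorticity is assumed to be constant near those vertices which do not lie on an outflow side. The proof separates a hyperbolic mode from an elliptic mode, and it does not require the velocity to be Lipschitz at the corners.
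\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This article is concerned with the initial and boundary value problem for the system
\begin{equation}\label{euler}
\begin{cases}
h_t+\dv(hu)=0,\\
u_t+(u\cdot\nabla)u+\nabla\big(e(h)+b\big)+fu^\perp=0,
\end{cases}
\end{equation}
in a plane domain with corners. Here $u^\perp=(-u_2,u_1)$, and $b,f$ are given functions of $x$. When $e$ is linear these are the shallow water equations with topography and rotation. When $e$ is the enthalpy of a gas they are the barotropic Euler equations. We consider \emph{subcritical} (subsonic) flows, that is $h>0$ and $|u|^2<c^2:=he'(h)$. The main result is Theorem \ref{main}. Its consequences for open rectangles and for impermeable polygons are given in Section \ref{sec-app}.

In smooth domains there is a classical theory of such problems, see \cite{BS07,Sch86}. With corners, even linear problems can be ill-posed \cite{Osh73}; for positive linear results see \cite{HR17,HT14a,HT14b}. In \cite{HT14a,HT14b}, Huang and Temam split the spatial operator into hyperbolic and elliptic modes, and treated the latter as Beltrami systems by means of an identity of Grisvard. The nonlinear shallow water equations in a rectangle were then solved for supercritical flows \cite{HPT15}, and for flows with $|u|>c$, all of whose modes are hyperbolic \cite{HT15}. For impermeable domains, Godin \cite{God21} solved the Euler equations when the angles are small enough, and Fang, Xiang and Xiao \cite{FXX23} solved the potential flow equation near a right angle. To our knowledge, two cases have remained open: subcritical flow through a rectangle, and flow in an impermeable corner of general angle less than $\pi$.

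The two cases share one obstacle. At a corner of angle $\omega$ the elliptic mode has singular solutions modelled on $\nabla(r^{\pi/\omega}\cos(\pi\theta/\omega))$, and these are not Lipschitz when $\omega>\pi/2$. The angle has to be measured in a metric which depends on the flow, so that a rectangle crossed obliquely by a uniform stream has two obtuse corners. The usual quasilinear energy estimates need a Lipschitz solution.

Our approach starts from the separation into modes of \cite{HT14b}, but we carry it out in the nonlinear problem and with different unknowns. In terms of the Bernoulli function and the mass flux, the spatial operator has constant coefficients. The energy estimates then need a bound on the time derivative of the solution, and none on its gradient. The elliptic mode is a Beltrami system for the mass flux, and it converts time regularity into just enough space regularity to give that bound. The hyperbolic mode is the potential vorticity. It is transported by a non-Lipschitz field, and we control it with a weight that decreases along the flow near each vertex of an outflow side.

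Several ingredients are borrowed. Symmetrization by the Hessian of the energy goes back to Godunov, and Iguchi and Lannes \cite{IL23} used it for irrotational subcritical flow with a smooth boundary. Recovering space derivatives from time derivatives is a standard device, see \cite{DH85}. The $L^p$ argument for the Beltrami system is Bojarski's \cite{Boj57}. Prescribing the normal flow on the whole boundary and the vorticity at inflow was proposed for limited area models by Charney \cite{Cha62}; see also \cite{Yud64} for incompressible flow. Such models, which are posed on rectangles and are usually subcritical, are the main motivation for the problem \cite{OS78}.

We do not treat re-entrant corners, or sides on which the normal flux changes sign. We also assume that the potential vorticity is constant near each vertex that does not lie on an outflow side. For an oblique stream in a rectangle this concerns only the upstream corner. For impermeable domains it concerns every corner, so our theorem does not contain the result of \cite{God21} for small angles and general vorticity.

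Section \ref{sec-setting} sets up the problem. The hyperbolic and elliptic modes are studied in Sections \ref{sec-hyp} and \ref{sec-ell}, the full system in Section \ref{sec-full}, and the applications in Section \ref{sec-app}. The appendices contain the elliptic estimates, some weighted inequalities, and two facts about linear evolution equations.

\section{Setting of the problem}\label{sec-setting}
\subsection{The boundary conditions}
Let $\overline\Omega$ be the image of a closed bounded convex polygon under a $C^\infty$ diffeomorphism $\Psi$, which we take to preserve orientation. Thus the sides may be curved, and the angles lie in $(0,\pi)$. We assume that $b,f\in C^\infty(\overline\Omega)$, that $e$ is smooth on $(0,\infty)$ with $e'>0$, and that $h^3e'(h)$ is increasing. This holds for shallow water and for polytropic gases. We introduce the mass flux, the Bernoulli function and the potential vorticity:
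\[
m=hu,\qquad B=e(h)+b+\tfrac12|u|^2,\qquad q=(\curl u+f)/h .
\]
With $n$ the outward normal, the boundary conditions are
\begin{align}
m\cdot n&=\zeta B+g &&\text{on every side},\label{bc1}\\
q&=\qin &&\text{on the inflow sides}.\label{bc2}
\end{align}
The functions $\zeta(x)\ge0$, $g(t,x)$ and $\qin(t,x)$ are smooth on each closed side, and need not match at the vertices. A side is a \emph{wall} if $\zeta=g=0$ on it. It is an \emph{inflow side} if initially $m\cdot n<0$ on the closed side, and an \emph{outflow side} if initially $m\cdot n>0$ there. A vertex is an \emph{outflow vertex} if it lies on an outflow side, and is \emph{quiet} otherwise.

\subsection{The symmetric form}
Set $U=(h,u)$ and $V=(B,m)$. Then $V=\nabla_U\mathcal H$ with $\mathcal H=\int^h e+bh+\frac12h|u|^2$. The Hessian of $\mathcal H$ is positive definite exactly at the subcritical states. For fixed $m$, the subcritical values of $h$ form an interval on which $B$ is increasing. Hence on subcritical states $U=\Phi(x,V)$ with $\Phi$ smooth, and $S=D_V\Phi$ is symmetric positive definite.

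Since $(u\cdot\nabla)u=\frac12\nabla|u|^2+(\curl u)u^\perp$, the system \eqref{euler} gives
\begin{equation}\label{sys}
\begin{cases}
S(x,V)V_t+\J V=-q\,(0,m^\perp),\qquad \J V:=(\dv m,\nabla B),\\
q_t+v\cdot\nabla q=0,\qquad v:=m/h.
\end{cases}
\end{equation}
We regard $V$ and $q$ as independent unknowns. For a solution of \eqref{sys},
\[
\partial_t\curl u=-\dv(qm)=\partial_t(hq).
\]
So the relation $\curl u+f=hq$ persists if it holds initially, and then \eqref{euler} holds.

Let $j_\Psi=\det D\Psi$. We compose all the unknowns with $\Psi$, and replace $h,f,\mathcal H$ by their products with $j_\Psi$, $u$ by $D\Psi^tu$, and $m$ by $j_\Psi D\Psi^{-1}m$. This preserves the form of \eqref{sys}, the relations $V=\nabla_U\mathcal H$ and $\curl u+f=hq$, and the form of \eqref{bc1}--\eqref{bc2}. Therefore, \emph{in all the proofs $\Omega$ is a convex polygon}, and $S$ is a smooth function of $(x,V)$.

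The normals of adjacent sides are independent. Using the dual basis near each vertex and a partition of unity, we find smooth vector fields $\beta(x)$ and $G(t,x)$ with $\beta\cdot n=\zeta$ and $G\cdot n=g$ on every side. We write $\widehat G=(0,G)$.

\subsection{The function spaces and the data}
Let $\rho$ be comparable to the distance to the set of vertices. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, and set
\[
\|w\|_{\K^k}=\sum_{j\le k}\|\rho^j\nabla^jw\|_2,\qquad Z^\alpha=\rho^{\alpha_1+\alpha_2}\partial_t^{\alpha_0}\partial_1^{\alpha_1}\partial_2^{\alpha_2}.
\]
From now on primes denote time derivatives. For $p>2$ we define, at each time,
\begin{align*}
N_1(V)&=\|V\|_{W^{1,p}}+\|V'\|_{W^{1,p}}+\|V''\|_{H^1}+\|V'''\|_2,\\
N(V)&=N_1(V)+\|\nabla V\|_{\K^2}+\|\nabla V'\|_{\K^1}.
\end{align*}
The space $\X_T$ consists of the $V$ with $N(V)\in L^\infty(0,T)$. Its elements are continuous on $[0,T]\times\overline\Omega$ and $C^1$ away from the vertices.

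The space $\mathcal Q_T$ consists of the Lipschitz functions $q$ on $[0,T]\times\overline\Omega$ such that
\[
Z^\alpha q\in L^2(0,T;L^2),\qquad \rho^{1/2}Z^\alpha q\in L^\infty(0,T;L^2)\qquad(|\alpha|\le3),
\]
and $Z^\alpha q\in L^\infty(0,T;L^2)$ for $|\alpha|\le2$.

Let $(h_0,u_0)$ be initial data for which $V_0$ and $q_0=(\curl u_0+f)/h_0$ are of class $H^3$ away from the vertices. We denote by $V_1,V_2$ and $q_1,q_2,q_3$ the time derivatives at $t=0$ computed formally from \eqref{sys}.

\begin{defn}\label{adm}
The data are \emph{admissible} if, for some $p>2$, the following hold.
\begin{enumerate}[({A}1)]
\item $(h_0,u_0)$ is continuous and subcritical on $\overline\Omega$, and every side is a wall, an inflow side or an outflow side.
\item For some $T_0>0$ there is $V^a\in\X_{T_0}$ satisfying \eqref{bc1}, with $\partial_t^kV^a(0)=V_k$ for $k\le2$.
\item $q_0$ is Lipschitz, $\rho^j\nabla^jq_k\in L^2$ for $j+k\le2$, and $\rho^{j+1/2}\nabla^jq_k\in L^2$ for $j+k=3$. On the inflow sides, $q_k=\partial_t^k\qin(0)$ for $k\le2$.
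\item In a neighborhood of each quiet vertex, $q_0$ and $\qin$ are equal to one and the same constant.
\end{enumerate}
\end{defn}

\begin{rmk}\label{smoothdata}
For data in $C^\infty(\overline\Omega)$, (A2) and (A3) reduce to the usual compatibility conditions for \eqref{bc1}--\eqref{bc2} up to order two. Indeed, one can take $V^a=\widehat G+\sum_{k\le2}\frac{t^k}{k!}(V_k-\partial_t^k\widehat G(0))$.
\end{rmk}

\begin{rmk}
Some restriction is unavoidable where two inflow sides meet, if $q$ is to be $C^1$ up to that vertex. There $\qin$ determines both $q_t$ and $\nabla q$, and these must satisfy $q_t+v\cdot\nabla q=0$ at all times. We do not claim that (A4) is the weakest possible restriction.
\end{rmk}

\subsection{Frozen coefficients}\label{frozen}
We fix admissible data and a compact neighborhood $\mathcal O$ of the graph of $V_0$ among the subcritical states. We decrease $p$ so that $p<4$ and so that Lemma \ref{ell1} applies with $s=p$ for the ellipticity bounds of $S$ on $\mathcal O$. We set $r=2p/(p-2)$ and $\gamma=\frac12-\frac1p$.

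We also choose $\rho$ conveniently. Near a vertex $P$ with normals $n_1,n_2$ we take
\[
\rho=-(x-P)\cdot(n_1+\varepsilon_0n_2),\qquad\varepsilon_0>0 .
\]
At an outflow vertex we let $n_1$ belong to an outflow side and take $\varepsilon_0$ small, so that $v(0,P)\cdot\nabla\rho<0$. We extend $\rho$ smoothly and positively. For small $\delta$, the set $\{\rho<\delta\}$ consists of one triangle at each vertex, which we call an outflow or a quiet triangle. We take $\delta$ so small that (A4) holds in the quiet triangles, and that $v(0,\cdot)\cdot\nabla\rho\le-2c_0<0$ in the outflow triangles.

Let $\B=\B(M,T)$ be the set of $\bar V\in\X_T$ which satisfy \eqref{bc1},
\[
\partial_t^k\bar V(0)=V_k\quad(k\le2),\qquad\text{and}\qquad N(\bar V)\le M\ \text{ a.e.}
\]
\emph{Below, $C_0$ denotes constants independent of $M$, and $C_M$ constants which may depend on $M$. The time $T$ is small, depending on $M$.} We use the lower order norms
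\begin{align*}
\Lambda_1(V)&=\|V\|_{W^{1,p}}+\|V'\|_{H^1}+\|V'\|_\infty+\|V''\|_r,\\
\Lambda(V)&=\Lambda_1(V)+\|\nabla V\|_{\K^1}+\|\rho\nabla V\|_\infty+\|\rho^{3/2}\nabla^2V\|_4 .
\end{align*}
Let $\bar V\in\B$. Its graph lies in $\mathcal O$, because $|\bar V-V_0|\le C_MT$. Put $(\bar h,\bar u)=\Phi(x,\bar V)$, $S=S(x,\bar V)$ and $v=\bar m/\bar h$. By Lemma \ref{calc},
\begin{equation}\label{coef}
\Lambda(\phi)\le C_0,\qquad N(\phi)\le C_M,\qquad|\nabla\phi|\le C_M\rho^{\gamma-1}\qquad\text{for }\phi=\bar V,\bar h,S,v .
\end{equation}
Moreover $v\cdot n$ vanishes on the walls, and on the other sides it keeps its sign and stays away from zero. Finally,
\begin{equation}\label{down}
v\cdot\nabla\rho\le-c_0\quad\text{in the outflow triangles}.
\end{equation}

\section{The hyperbolic mode}\label{sec-hyp}
For $\bar V\in\B$ we consider the scalar problem
\begin{equation}\label{transp}
Lq:=q'+v\cdot\nabla q=0,\qquad q(0)=q_0,\qquad q=\qin\ \text{on the inflow sides}.
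\end{equation}

\subsection{Existence and regularity}
\begin{prop}\label{hyp}
The problem \eqref{transp} has a solution $q\in\mathcal Q_T$ which is constant in the part $\{\rho<\delta/2\}$ of each quiet triangle. It satisfies
\begin{gather}
\|q\|_{W^{1,\infty}((0,T)\times\Omega)}+\sum_{|\alpha|\le2}\sup_t\|Z^\alpha q\|_2\le C_0,\label{q1}\\
\sum_{|\alpha|\le3}\Big(\sup_t\|\rho^{1/2}Z^\alpha q\|_2+\|Z^\alpha q\|_{L^2(0,T;L^2)}\Big)\le C_M.\label{q2}
\end{gather}
\end{prop}

\begin{proof}
\emph{Step I: construction.} In the part $\{\rho<\delta/2\}$ of a quiet triangle we let $q$ be the constant of (A4). From any other point, except the outflow vertices, we follow the characteristic backward. It stays away from the quiet vertices because $T$ is small, and from the outflow vertices because of \eqref{down}. Along it $v$ is $C^1$. It remains in $\overline\Omega$ until it reaches $t=0$ or an inflow side, and we assign to $q$ the value of the data there. The two definitions are consistent by (A4).

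We apply Lemma \ref{localtr} to finitely many short pieces of a tube around the characteristic. This shows that, away from the vertices, $\partial_t^kq$ is bounded in $H^{3-k}$, and that the energy computations below are legitimate.

\emph{Step II: the Lipschitz bound.} By \eqref{coef} and \eqref{down}, along each of these characteristics
\begin{equation}\label{along}
\int|\nabla v|\,dt\le C_M\Big(T+\int_0^T(c_0s)^{\gamma-1}ds\Big)\le1 .
\end{equation}
At the foot of the characteristic $|\nabla q|\le C_0$; on an inflow side the normal derivative is read from the equation. Since $L\nabla q=-(\nabla v)^t\nabla q$ and $q'=-v\cdot\nabla q$, the first bound in \eqref{q1} follows.

\emph{Step III: the weighted estimate.} Let $Q_{k,j}=\rho^j|\nabla^j\partial_t^kq|$, with $Q_{-1,j}=0$. Let $Z^lv$ stand for all the $Z^\alpha v$ with $|\alpha|=l$. Take $|\alpha|\in\{2,3\}$, with $k$ time derivatives and $j$ space derivatives. Leibniz' rule gives
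\[
LZ^\alpha q=j\,\frac{v\cdot\nabla\rho}{\rho}\,Z^\alpha q+\frac{R_\alpha}{\rho},\qquad |R_\alpha|\le C_M\big(\rho^\gamma Q_{k,j}+Q_{k-1,j+1}+R\big),
\]
where
\[
R=|Z^2v|\,(Q_{1,1}+Q_{0,2})+(|Z^2v|+|Z^3v|)\,Q_{0,1}.
\]
The first two terms in the bound on $R_\alpha$ arise when exactly one derivative, in space or in time respectively, falls on $v$.

Let $\varepsilon=2^{-l}\delta$, $\Omega_\varepsilon=\{\rho>\varepsilon\}$ and $w=\rho-\varepsilon$, and set
\[
E_{k,j}=\int_{\Omega_\varepsilon}wQ_{k,j}^2,\qquad D_{k,j}=\int_{\Omega_\varepsilon}Q_{k,j}^2,\qquad D=\sum_{2\le k+j\le3}D_{k,j}.
\]
By Lemma \ref{calc}, $Z^2v$ is bounded in $H^1$ and $Z^3v$ in $L^2$. We apply \eqref{S3} on $\Omega_\varepsilon$ to $q'$ with $i=0$, and to $\nabla q$ with $i=1$. With Step II this bounds the $L^4$ norms of $Q_{1,1}$ and $Q_{0,2}$, and gives
\[
\|R\|_{L^2(\Omega_\varepsilon)}\le C_M(1+D^{1/4}).
\]

We multiply the equation for $Z^\alpha q$ by $2wZ^\alpha q$, integrate over $\Omega_\varepsilon$, and sum over the $\alpha$ with given $k,j$. The interior terms quadratic in $Q_{k,j}$ have a coefficient at most
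\[
(1+2jw/\rho)\,v\cdot\nabla\rho+C_M\rho^\gamma .
\]
On the support of $Q_{k,j}$, either \eqref{down} holds or $\rho\ge\delta/2$. So this coefficient is at most $-c_0/2+C_M\rho$, hence at most $-c_0/4+C_Mw$ when $\varepsilon$ is small.

The boundary terms vanish on $\{\rho=\varepsilon\}$ and on the walls, and they have the favorable sign on the outflow sides. On an inflow side we eliminate the normal derivatives of $q$ by the equation. In each resulting term at most two derivatives fall on $v$, and at most $j$ of them are space derivatives. Thus $|Z^\alpha q|\le C_M(1+|Z^2v|)$ there, and the boundary integral is at most $C_M$ by the trace theorem. With Young's inequality we obtain
\[
E_{k,j}'+\frac{c_0}8D_{k,j}\le C_M\big(E_{k,j}+D_{k-1,j+1}+1+D^{1/2}\big).
\]
We multiply by $\lambda^k$ and sum over $2\le k+j\le3$. For small $\lambda=\lambda(M)$ the terms $D_{k-1,j+1}$ are absorbed, and then so is $D^{1/2}$. The initial values of the $E_{k,j}$ are bounded by (A3). Gronwall's lemma gives bounds independent of $\varepsilon$, and \eqref{q2} follows as $\varepsilon\to0$.

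Finally, for $|\alpha|\le2$, integrating $\partial_tZ^\alpha q$ in time gives $\|Z^\alpha q(t)\|_2\le C_0+C_M\sqrt T$. This completes \eqref{q1}.
\end{proof}

\begin{lemma}\label{hypdiff}
If $q^1,q^2$ correspond to $\bar V^1,\bar V^2\in\B$, then
\[
\sup_t\|q^1-q^2\|_2\le C_0T\sup_t\|\bar V^1-\bar V^2\|_2 .
\]
\end{lemma}
\begin{proof}
The difference vanishes initially, on the inflow sides, and in the part $\{\rho<\delta/2\}$ of the quiet triangles. It satisfies $(\partial_t+v^1\cdot\nabla)(q^1-q^2)=(v^2-v^1)\cdot\nabla q^2$. We integrate along the characteristics of $v^1$, whose flow has a Jacobian bounded above and below by \eqref{along}. The result follows from Minkowski's inequality and \eqref{q1}.
\end{proof}

\subsection{The coupling term}
Set $F=-q\,(0,\bar m^\perp)$. For a vector $Y=(Y_0,Y_1,Y_2)$ we write $Y_u=(Y_1,Y_2)$. By \eqref{transp},
\begin{equation}\label{kappa}
\kappa:=\curl F_u=-\dv(q\bar m)=\bar h\,q'-q\dv\bar m .
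\end{equation}
The point of this identity is that no space derivative of $q$ appears on the right.

\begin{lemma}\label{force}
We have $\|F'''\|_{L^1(0,T;L^2)}+\|\kappa\|_{L^1(0,T;\K^2)}\le C_M\sqrt T$. At each time,
\[
\|F\|_{\K^2}+\|F'\|_{\K^1}+\|F'\|_p+\|F''\|_2+\|\kappa\|_p+\|\kappa\|_{\K^1}+\|\kappa'\|_2\le C_0 .
\]
\end{lemma}
\begin{proof}
We expand the products and use \eqref{coef}, \eqref{q1} and \eqref{q2}. By Lemma \ref{calc}(i), $\bar h$ and $\bar m$ are multipliers of $\K^1$ and $\K^2$, with norm at most $C_0$. All the remaining terms but one are products of a bounded factor and a factor controlled in the required norm. The exception occurs in $\rho^2\nabla^2\kappa$, and for it
\[
\|\rho^2\,\nabla^2q\,\dv\bar m\|_2\le\|\rho^{3/2}\nabla^2q\|_4\,\|\rho^{1/2}\dv\bar m\|_4 .
\]
By \eqref{S2}, \eqref{S3} and \eqref{q2}, the right side is bounded in $L^2(0,T)$. The factor $\sqrt T$ comes from the Cauchy--Schwarz inequality in time.
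\end{proof}

\section{The elliptic mode}\label{sec-ell}
With $S$ and $F$ as above, we now solve the linear problem
\begin{equation}\label{lin}
SV'+\J V=F,\qquad V\text{ satisfies \eqref{bc1}},\qquad V(0)=V_0 .
\end{equation}

\subsection{Properties of $\J$}
Let $\mathcal D(\J)$ consist of the pairs $Y=(B,m)\in H^1\times L^2$ such that $\dv m\in L^2$ and $m\cdot n=\zeta B$ in $H^{-1/2}(\partial\Omega)$. Then $(\J Y,Y)=\int_{\partial\Omega}\zeta B^2\ge0$. After eliminating $m$, the equation $Y+\J Y=F$ becomes a Robin problem for $B$, which is solved by the Lax--Milgram theorem. So $\J$ is maximal monotone on $L^2$.

The operator $\J$ is not elliptic, and we supplement it with the curl of the last two equations. We index the entries of $S$ by $0,1,2$ and write
\[
\curl(SY)_u=\A_SY+\sigma\cdot Y,\qquad
\A_SY=\sum_l(S_{2l}\partial_1Y_l-S_{1l}\partial_2Y_l),
\]
where $\sigma_l=\partial_1S_{2l}-\partial_2S_{1l}$. Let $a=(S_{il})_{i,l=1,2}$, which is symmetric positive definite. The elliptic mode is the operator
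\begin{equation}\label{Ta}
\T_aw=\big(\dv w,\ \A_S(0,w)\big),\qquad w\cdot n=0\text{ on }\partial\Omega .
\end{equation}
It is studied in Appendix \ref{app-ell}.

\begin{prop}\label{ell}
Let $S\in W^{1,p}(\Omega)$ have the ellipticity bounds fixed in Subsection \ref{frozen}. Let $Y\in\mathcal D(\J)$, and set $\mathcal LY=(\J Y,\curl(SY)_u)$.
\begin{enumerate}[(i)]
\item If $s\in\{2,p\}$ and $\mathcal LY\in L^s$, then $Y\in W^{1,s}$ and
\[
\|Y\|_{W^{1,s}}\le C(\|\mathcal LY\|_s+\|Y\|_2).
\]
The constant depends on $S$ only through $\|S\|_{W^{1,p}}$.
\item If in addition $\Lambda(S)\le C_0$, $Y\in L^\infty$ and $\mathcal LY\in\K^1$, then
\[
\|\nabla Y\|_{\K^1}\le C_0(\|\mathcal LY\|_{\K^1}+\|Y\|_\infty).
\]
\end{enumerate}
\end{prop}
\begin{proof}
The gradient of $B$ is a component of $\J Y$. Write $Y=B(1,\beta)+(0,w)$, so that $w\cdot n=0$. Then $\dv w$ and $\curl(aw)$ differ from components of $\mathcal LY$ by terms controlled by $\|B\|_{W^{1,s}}$. So (i) follows from Lemma \ref{ell2}.

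For (ii), we have $\|\sigma\cdot Y\|_{\K^1}\le C(\|\nabla S\|_{\K^1}\|Y\|_\infty+\|\rho\nabla S\|_\infty\|\nabla Y\|_2)$, and $S$ is a multiplier of $\K^1$. Together with (i) this bounds $\T_aw$ in $\K^1$, and Lemma \ref{ell3} applies.
\end{proof}

\subsection{The evolution problem}
\begin{thm}\label{acoustic}
The problem \eqref{lin} has a unique solution $V\in\X_T$. It satisfies $V'(0)=V_1$, $V''(0)=V_2$ and $N(V)\le C_0$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma \ref{abstract}. The existence proof has four steps.

\emph{Step I: regularized coefficients.} Let $J_\eta$ be a Stein extension followed by a mollification in $x$, and put
\[
\bar V^\eta=V_0+tV_1+J_\eta(\bar V-V_0-tV_1).
\]
In Steps I and II we replace $S$ by $S(x,\bar V^\eta)$, and we keep $F$ unchanged. Then $S\in W^{3,\infty}(0,T;L^\infty)$, and $S(0)$, $S'(0)$ are unchanged. Uniformly in $\eta$, the graph of $\bar V^\eta$ lies in $\mathcal O$, $N_1(S)\le C_M$ and $\Lambda_1(S)\le C_0$.

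We first solve the twice differentiated problem
\begin{equation}\label{twice}
SV'''+\J V''=F''-2S'V''-S''V',\qquad V''(0)=V_2,
\end{equation}
where $V'=V_1+\int_0^tV''$. The unknown is $Y=V''-\widehat G''$, and $Y(0)\in\mathcal D(\J)$ by (A2). Lemma \ref{abstract} and Picard iteration on the right side give $Y\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;\mathcal D(\J))$.

Let $V=V_0+\int_0^tV'$. The function $SV'+\J V-F$ has zero second time derivative. By the definition of $V_1$ and $V_2$, it vanishes at $t=0$ together with its first derivative. So $V$ solves \eqref{lin}; the boundary condition follows from (A2) by integration in time.

\emph{Step II: the estimate of $N_1$.} Differentiating \eqref{lin} and taking the curl, we find
\begin{align}
\J V'&=F'-SV''-S'V', & \curl(SV')_u&=\kappa,\label{d1}\\
\J V''&=F''-SV'''-2S'V''-S''V', & \curl(SV'')_u&=\kappa'-\curl(S'V')_u.\label{d2}
\end{align}
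We apply Proposition \ref{ell}(i) to $V'-\widehat G'$ and $V''-\widehat G''$. First, \eqref{d1} gives $V'\in H^1$. Since $S'\in W^{1,p}$, \eqref{d2} then gives $V''\in H^1$, and \eqref{d1} finally gives $V'\in W^{1,p}$. These bounds are uniform in time, so $\nu:=\sup_tN_1(V)$ is finite.

For the quantitative estimate, we use $\Lambda_1(S)\le C_0$ and Lemma \ref{force}. The only product containing a derivative of $S'$ satisfies
\[
\|\curl(S'V')_u\|_2\le C\big(\|\nabla S'\|_2\|V'\|_\infty+\|S'\|_\infty\|\nabla V'\|_2\big).
\]
Hence Proposition \ref{ell}(i) gives
\begin{equation}\label{e1}
\|V'\|_{W^{1,p}}+\|V''\|_{H^1}\le C_0\big(1+\Lambda_1(V)+\|V'''\|_2\big).
\end{equation}

The time derivative of the right side of \eqref{twice} is
\[
F'''-2S'V'''-3S''V''-S'''V'.
\]
We estimate the three products in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$ respectively. Lemma \ref{abstract} then yields
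\begin{equation}\label{e2}
\sup_t\|V'''\|_2\le C_0+C_M\sqrt T\,(1+\nu).
\end{equation}
By Lemma \ref{calc}(iii), $\Lambda_1(V)\le C_0+CT^\theta\nu$. With \eqref{e1} and \eqref{e2} we get $\nu\le C_0+C_MT^\theta(1+\nu)$, and therefore $\nu\le C_0$.

As $\eta\to0$ the coefficients converge uniformly. A weak-$*$ limit solves \eqref{lin} with the original $S$. It has the required initial derivatives and satisfies $N_1(V)\le C_0$.

\emph{Step III: the estimate of $\nabla V'$.} By \eqref{coef}, Step II and Lemma \ref{force}, the right sides of \eqref{d1} are bounded by $C_0$ in $\K^1$. Here $S$ is a multiplier of $\K^1\supset H^1$, and $S',V'$ are bounded by $C_0$ in the algebra $H^1\cap L^\infty$. Proposition \ref{ell}(ii) gives $\|\nabla V'\|_{\K^1}\le C_0$.

\emph{Step IV: the estimate of $\nabla V$.} We now have $\|\J V\|_{\K^2}=\|F-SV'\|_{\K^2}\le C_0$. It remains to control $\varpi=\A_SV$. By \eqref{d1},
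\begin{equation}\label{ode}
\varpi'=\A_{S'}V+\kappa-\sigma\cdot V',\qquad\|\varpi(0)\|_{\K^2}\le C_0 .
\end{equation}
Let $V^\flat=B(1,\beta)+\widehat G$, and write $V=V^\flat+(0,w)$. Then $w\cdot n=0$, and $\nabla V^\flat$ and $\dv w$ are bounded by $C_0$ in $\K^2$. For $z\in L^2$ define
\[
X(t,z)=V^\flat+\big(0,\ \T_a^{-1}(\dv w,\ z-\A_SV^\flat)\big).
\]
Thus $V(t)=X(t,\varpi(t))$. The map $X(t,\cdot)$ is affine, and Lemmas \ref{ell1} and \ref{ell3} give
\begin{equation}\label{Xb}
\|\nabla X(t,z)\|_{\K^k}\le C_0(1+\|z\|_{\K^k}),\qquad k=0,2 .
\end{equation}

With $V=X(t,\varpi)$, \eqref{ode} is a linear differential equation for $\varpi$ in $L^2$, so $\varpi$ is the limit of its Picard iterates. By Lemma \ref{calc}(i), $S'$ and $V'$ are multipliers of $\K^2$ with norm at most $C_M$. Also $\|\sigma\|_{\K^2}\le C_M$. By \eqref{Xb} and Lemma \ref{force}, the iterates are bounded in $\K^2$ by $e^{C_MT}(C_0+C_M\sqrt T)$. Hence $\|\varpi\|_{\K^2}\le C_0$, and \eqref{Xb} gives $\|\nabla V\|_{\K^2}\le C_0$.
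\end{proof}

\section{The full system}\label{sec-full}
Having treated the two modes, we can state and prove the main result.

\begin{thm}\label{main}
Let $\Omega$ be a curvilinear polygon as in Section \ref{sec-setting}, and let the data be admissible. Then, after decreasing $p>2$ if necessary, the following hold.
\begin{enumerate}[i)]
\item There are $T>0$ and a subcritical solution $(h,u)$ of \eqref{euler}, \eqref{bc1}, \eqref{bc2} on $[0,T]$ with the given initial values, such that $V\in\X_T$ and $q\in\mathcal Q_T$. Each side keeps its type, and the state at any time $t<T$ is again admissible.
\item Let $(\tilde h,\tilde u)$ be any subcritical solution with the same boundary data, such that $\tilde V\in\X_T$ and $\tilde q$ is Lipschitz. Then
\[
\sup_t\big(\|V-\tilde V\|_2+\|q-\tilde q\|_2\big)\le C\big(\|V_0-\tilde V_0\|_2+\|q_0-\tilde q_0\|_2\big),
\]
where $C$ depends on the norms of the two solutions and on a compact set of subcritical states containing their values. In particular the solution is unique.
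\end{enumerate}
\end{thm}

\begin{proof}
Choose $M$ larger than the norm of $V^a$ and the constant $C_0$ of Theorem \ref{acoustic}, and then choose $T$ small. The set $\B$ contains $V^a$. By weak compactness it is closed in $C([0,T];L^2)$. Proposition \ref{hyp} and Theorem \ref{acoustic} define a map $\bar V\mapsto V$ from $\B$ to itself.

For two elements of $\B$, the difference of the images lies in $\mathcal D(\J)$, vanishes at $t=0$, and satisfies
\[
S^1(V^1-V^2)'+\J(V^1-V^2)=F^1-F^2-(S^1-S^2)(V^2)' .
\]
Since $(V^2)'$ is bounded, Lemmas \ref{abstract} and \ref{hypdiff} give
\[
\sup_t\|V^1-V^2\|_2\le C_MT\sup_t\|\bar V^1-\bar V^2\|_2 .
\]
So the map is a contraction for small $T$. Its fixed point solves \eqref{sys}, and hence \eqref{euler}.

At a later time $t<T$, (A1) and (A4) hold by construction, and the solution itself serves as $V^a$ in (A2). The formal derivatives of $q$ at that time are its actual derivatives, which are weakly continuous in time away from the vertices. So (A3) follows from \eqref{q1} and \eqref{q2}. This proves i).

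For ii), the same identity gives
\[
\frac d{dt}\int_\Omega S(V-\tilde V)\cdot(V-\tilde V)\le C\big(\|V-\tilde V\|_2^2+\|q-\tilde q\|_2^2\big).
\]
We also have $h(q-\tilde q)'+m\cdot\nabla(q-\tilde q)=h(\tilde v-v)\cdot\nabla\tilde q$. We multiply by $q-\tilde q$ and use $h'+\dv m=0$. The boundary term has the favorable sign, since $m\cdot n\ge0$ wherever $q$ is not prescribed. Thus
\[
\frac d{dt}\int_\Omega h(q-\tilde q)^2\le C\|V-\tilde V\|_2\|q-\tilde q\|_2 ,
\]
and Gronwall's lemma concludes the proof.
\end{proof}

\begin{rmk}
The time $T$ depends on the initial data only through the norms in (A2) and (A3), the time $T_0$, the set $\mathcal O$, the lower bounds for $|m_0\cdot n|$ on the inflow and outflow sides, and the size of the neighborhoods in (A4). No smallness of the data is required.
\end{rmk}

\section{Applications}\label{sec-app}
Both statements below follow from Theorem \ref{main} and Remark \ref{smoothdata}.

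\subsection{The shallow water equations in a rectangle}
\begin{cor}
Let $\Omega=(0,L_1)\times(0,L_2)$. Let $(h_0,u_0)$ be smooth and subcritical, with both components of $u_0$ positive on $\partial\Omega$. Impose \eqref{bc1} on the four sides, and \eqref{bc2} on the west and south sides. Assume the compatibility conditions up to order two, and assume that $q_0$ and $\qin$ equal one constant near the southwest corner. Then the nonlinear problem \eqref{euler} has a unique local solution in the class of Theorem \ref{main}.
\end{cor}

No condition on the vorticity is made at the other three corners. The choice $\zeta=0$ prescribes the normal mass flux. The choice $\zeta=h_*/c_*$ is absorbing: after linearization at a uniform state with depth $h_*$ and wave speed $c_*$, it does not reflect gravity waves at normal incidence.

For a simple example, take $b=f=0$ and $\qin=0$. Let the initial state be a uniform subcritical stream $(B_*,m_*)$ with any smooth, compactly supported perturbation that keeps it subcritical. Let $g=m_*\cdot n-\zeta B_*+t^3g_1$, with $g_1$ an arbitrary smooth function on each side. The term $t^3g_1$ acts on the corners immediately.

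\subsection{The Euler equations in an impermeable polygon}
\begin{cor}
Let $\Omega$ be a curvilinear polygon as in Section \ref{sec-setting}, with arbitrary angles in $(0,\pi)$, and impose $u\cdot n=0$ on $\partial\Omega$. Let the initial data be smooth, subsonic and compatible up to order two, with $q_0$ constant near each vertex. Then \eqref{euler} has a unique local solution in the class of Theorem \ref{main}.
\end{cor}

When $f=0$ this includes every smooth, compatible, subsonic potential flow.

\appendix
\section{The elliptic estimates}\label{app-ell}
Here $\Omega$ is a convex polygon, and $a$ is a measurable symmetric matrix with eigenvalues in a fixed compact subset of $(0,\infty)$. Let $W^{1,s}_n$ be the space of vector fields $w\in W^{1,s}$ with $w\cdot n=0$ on $\partial\Omega$. Let $L^s_0$ be the subspace of $L^s$ of functions with zero mean.

On a circular arc centered at a vertex, two independent components of $w\in W^{1,2}_n$ each vanish at one endpoint. Poincar\'e's inequality on these arcs gives
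\begin{equation}\label{hardy}
\|w/\rho\|_2\le C\|w\|_{H^1}.
\end{equation}
We use two results of Grisvard \cite{Gri85}.
\begin{itemize}
\item For $w\in W^{1,2}_n$ one has $\int_\Omega\det\nabla w=0$ (Lemmas 4.3.1.1--4.3.1.3). This is the identity used for the elliptic mode in \cite{HT14b}.
\item There is $s_0>2$ such that, for $2\le s\le s_0$, the solutions of the homogeneous Dirichlet and Neumann problems for the Laplacian with right side in $L^s$ belong to $W^{2,s}$ (Section 4.4.3).
\end{itemize}

\begin{lemma}\label{ell1}
There is $p_0>2$, depending only on $\Omega$ and the ellipticity bounds, such that $\T_a:W^{1,s}_n\to L^s_0\times L^s$ is an isomorphism for $2\le s\le p_0$. The norm of its inverse depends only on $s$, $\Omega$ and those bounds.
\end{lemma}
\begin{proof}
For $a=I$ we have $\T_I=(\dv,\curl)$. The Helmholtz decomposition and the regularity just quoted show that it is an isomorphism for $2\le s\le s_0$. Set
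\[
\dev w=(\partial_1w_1-\partial_2w_2,\ \partial_1w_2+\partial_2w_1),\qquad\mathcal R=\dev\circ\,\T_I^{-1}.
\]
Since $|\T_Iw|^2-|\dev w|^2=4\det\nabla w$, the operator $\mathcal R$ is an isometry in $L^2$. By the Riesz--Thorin theorem, the norm of $\mathcal R(0,\cdot)$ on $L^s$ is at most $1+o(1)$ as $s\downarrow2$.

With $\tau=\frac12\operatorname{tr}a$, the second component of $\T_aw$ equals
\[
\tau(\curl w+\mu\cdot\dev w),\qquad\mu=\tau^{-1}\big(a_{12},\tfrac12(a_{22}-a_{11})\big).
\]
Here $|\mu|^2=1-\tau^{-2}\det a$ is bounded away from $1$. In terms of $\omega=\curl w$, the equation $\T_aw=(d_1,d_2)$ reads
\[
\omega+\mu\cdot\mathcal R(0,\omega)=d_2/\tau-\mu\cdot\mathcal R(d_1,0).
\]
For $s$ close to $2$ it is uniquely solved by a Neumann series.
\end{proof}

\begin{lemma}\label{ell2}
Let $2<p\le p_0$, $a\in W^{1,p}$ and $s\in\{2,p\}$. Suppose that $w\in L^2$, that $\dv w$ and $\curl(aw)$ belong to $L^s$, and that $w\cdot n=0$ weakly. Then $w\in W^{1,s}$ and
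\[
\|w\|_{W^{1,s}}\le C\big(\|\dv w\|_s+\|\curl(aw)\|_s+\|w\|_2\big),
\]
where $C$ depends on $a$ only through $\|a\|_{W^{1,p}}$ and the ellipticity bounds.
\end{lemma}
\begin{proof}
The map $w\mapsto(\dv w,\curl(aw))$ differs from $\T_a$ by a term of size $|\nabla a||w|$. This term is compact from $W^{1,s}$ to $L^s$, because $H^1\subset L^r$ and $W^{1,p}\subset L^\infty$ compactly. So the map is Fredholm of index zero.

It is injective even on $L^2$. Indeed, if both components vanish, then $aw=\nabla\varphi$ and $\int aw\cdot w=\int\nabla\varphi\cdot w=0$. Hence the map is an isomorphism, and the weak solution coincides with the solution in $W^{1,s}_n$. The estimate follows from Lemma \ref{ell1} and from
\[
\||\nabla a|\,w\|_s\le\|\nabla a\|_p\big(\epsilon\|w\|_{W^{1,s}}+C_\epsilon\|w\|_2\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{ell3}
Assume that $\rho\nabla a\in L^\infty$ and $\rho^{3/2}\nabla^2a\in L^4$. If $w\in W^{1,2}_n$ and $\T_aw\in\K^k$ with $k\in\{1,2\}$, then $\|\nabla w\|_{\K^k}\le C\|\T_aw\|_{\K^k}$.
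\end{lemma}
\begin{proof}
We rescale each cell of Appendix \ref{app-weight} to unit size. On a slightly larger cell, which contains no vertex, the rescaled $a$ is bounded in $W^{1,\infty}\cap W^{2,4}$ uniformly. There the local estimate
\[
\|w\|_{H^{k+1}(\text{cell})}\le C\big(\|\T_aw\|_{H^k(\text{larger cell})}+\|w\|_{H^1(\text{larger cell})}\big)
\]
holds. To prove it, one applies the $L^2$ estimate of Lemma \ref{ell1} to tangential difference quotients of a cut-off of $w$, and reads the normal derivatives from the equations. For $k=2$, the term $\nabla^2a\,\nabla w$ is estimated in $L^4\times L^4$ by the case $k=1$.

We scale back and sum the squares. The lower order terms give $\|\nabla w\|_2+\|w/\rho\|_2$, which is controlled by \eqref{hardy} and Lemma \ref{ell1}.
\end{proof}

\section{The weighted inequalities}\label{app-weight}
We divide $\Omega$ into \emph{cells}: the set $\{\rho>\delta\}$, and the trapezoids $\{2^{-l-1}\delta<\rho<2^{-l}\delta\}$ at each vertex. The trapezoids at one vertex are dilates of each other. The Agmon, Ladyzhenskaya and Gagliardo--Nirenberg inequalities on the rescaled cells give
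\begin{align}
\|\rho w\|_\infty&\le C\|w\|_2^{1/2}\|w\|_{\K^2}^{1/2},\label{S1}\\
\|\rho^{1/2}w\|_4&\le C\|w\|_2^{1/2}\|w\|_{\K^1}^{1/2},\label{S2}\\
\|\rho^{1+i/2}\nabla w\|_4^2&\le C\|w\|_\infty\sum_{j\le2}\|\rho^{i+j}\nabla^jw\|_2\qquad(i=0,1).\label{S3}
\end{align}
These hold on any union of cells, with the same constants.

\begin{lemma}\label{calc}
\begin{enumerate}[(i)]
\item The space $\M=\{\phi\in L^\infty:\nabla\phi\in\K^1\}$ is an algebra, stable under composition with smooth functions. Its elements are multipliers of $\K^k$ for $k\le2$.
\item Let the graph of $V$ lie in $\mathcal O$, and let $\phi$ be a smooth function of $(x,V)$. Each of $N$, $N_1$, $\Lambda$, $\Lambda_1$, evaluated on $\phi$, is bounded in terms of the same quantity evaluated on $V$.
\item There is $\theta\in(0,\frac12]$ such that, for $t\le1$,
\[
\Lambda_1(V)(t)\le\Lambda_1(V)(0)+Ct^\theta\sup N_1(V),\qquad\Lambda(V)(t)\le\Lambda(V)(0)+Ct^\theta\sup N(V).
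\]
\item We have $|\nabla V|\le C\rho^{\gamma-1}N(V)$. The quantity $N(V)$ also controls $Z^\alpha V$ in $H^1$ for $|\alpha|\le2$, and in $L^2$ for $|\alpha|=3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{S2}, $\rho^{1/2}\nabla\phi\in L^4$, so $\rho|\nabla\phi|^2\in L^2$. This gives the first assertion. For the second, we write
\begin{gather*}
\rho\,w\nabla\phi=(\rho^{1/2}\nabla\phi)(\rho^{1/2}w),\qquad
\rho^2\nabla\phi\nabla w=(\rho^{1/2}\nabla\phi)(\rho^{3/2}\nabla w),\\
\rho^2w\nabla^2\phi=(\rho\nabla^2\phi)(\rho w),
\end{gather*}
and use \eqref{S1} and \eqref{S2}.

(ii) This follows from the chain rule, from (i), and from $W^{1,p}\subset L^\infty$. The product $V''\nabla V$ is estimated in $L^r\times L^p$. The product $\rho^{3/2}|\nabla V|^2$ is estimated in $L^4$ as $|\rho\nabla V|\,|\rho^{1/2}\nabla V|$.

(iii) The functions $V$ in $W^{1,p}$, $V'$ in $H^1$, $V''$ in $L^2$, and $\nabla V$ in $\K^1$ are Lipschitz in time. For the other terms we interpolate between these and the bounds in $N$. We use the Gagliardo--Nirenberg inequalities for $V'$ in $L^\infty$ and $V''$ in $L^r$, \eqref{S1} for $\nabla V$, and \eqref{S2} for $\rho\nabla^2V$.

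(iv) On a cell of size $\ell$, the $L^2$ norm of $\nabla V$ is at most $C\ell^{2\gamma}\|\nabla V\|_p$. Now \eqref{S1} on that cell gives the pointwise bound. The rest is immediate from the definitions.
\end{proof}

\section{Auxiliary results on evolution equations}
Both results are classical, and we recall their proofs.

\begin{lemma}\label{abstract}
Let $\J$ be a linear maximal monotone operator on $L^2$. Let $S\in W^{1,\infty}(0,T;L^\infty)$ be symmetric and uniformly positive, let $R\in W^{1,1}(0,T;L^2)$, and let $Y_0\in\mathcal D(\J)$. Then the problem $SY'+\J Y=R$, $Y(0)=Y_0$ has a unique solution $Y\in W^{1,\infty}(0,T;L^2)\cap L^\infty(0,T;\mathcal D(\J))$. Moreover,
\begin{align*}
\sup_t\|Y\|_2&\le K\big(\|Y_0\|_2+\|R\|_{L^1(0,T;L^2)}\big),\\
\sup_t\|Y'\|_2&\le K\big(\|R(0)-\J Y_0\|_2+\|R'\|_{L^1(0,T;L^2)}\big),
\end{align*}
where $K=Ce^{CT\|S'\|_\infty}$ and $C$ depends only on the ellipticity bounds of $S$.
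\end{lemma}
\begin{proof}
The first estimate, and with it uniqueness, follows by differentiating $(SY,Y)$. For existence, we replace $\J$ by its Yosida approximation $\J_\lambda$, which is bounded and monotone. Differentiating the equation and estimating $(SY_\lambda',Y_\lambda')$ gives the second estimate, with $\J_\lambda Y_0$ in place of $\J Y_0$; and $\J_\lambda Y_0\to\J Y_0$. By the equation, $\J_\lambda Y_\lambda=\J(I+\lambda\J)^{-1}Y_\lambda$ is bounded. We pass to a weak limit, using that the graph of $\J$ is weakly closed.
\end{proof}

\begin{lemma}\label{localtr}
Let $\Pi$ be a half-plane, and let $\partial_t^kv\in L^\infty(0,T;H^{3-k}_{\rm loc}(\overline\Pi))$ for $k\le3$, with $v$ bounded. Let $q_0\in H^3_{\rm loc}(\overline\Pi)$. Assume either that $v\cdot n\ge0$ on $\partial\Pi$, or that $v\cdot n<0$ and that smooth boundary values $\qin$ are prescribed, compatible up to order two. Then the solution of $q'+v\cdot\nabla q=0$ satisfies $\partial_t^kq\in L^\infty(0,T;H^{3-k}_{\rm loc}(\overline\Pi))$ for $k\le3$. Its derivatives of order at most three satisfy the local $L^2$ energy identity. In the second case they have square integrable traces, given by $\qin$ and the equation.
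\end{lemma}
\begin{proof}
The statement is local. We use the fact that transport by a field with gradient in $L^1_tH^2(\mathbb R^2)$ preserves $H^3(\mathbb R^2)$, see \cite[Chapter 3]{BCD11}. We extend $v$ and $q_0$ and solve the Cauchy problem in the plane. Its solution $q^1$ has the stated regularity. Each derivative $y$ of $q^1$ of order at most three satisfies $y,\ y'+v\cdot\nabla y\in L^2$. Friedrichs' lemma then gives the energy identity, and a square integrable trace where $v\cdot n\ne0$. In the first case $q=q^1$.

In the second case, the compatibility conditions show that $\qin-q^1|_{\partial\Pi}$, extended by zero to $t<0$, is of class $H^3$. We take it as Cauchy data for the same equation, with the normal coordinate as the evolution variable. The coefficients are of class $H^3$ in space-time, so the same fact applies. The solution $q^2$ vanishes for $t<0$ and is of class $H^3$ in space-time. Its derivatives satisfy the energy identity, which gives the bounds at fixed time. Then $q=q^1+q^2$.
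\end{proof}

\end{document}
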